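\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{app}{}[section]
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\PP{\mathbb{P}}\def\HH{\mathbb{H}}
\def\O{\mathcal{O}}\def\H{\mathcal{H}}\def\E{\mathcal{E}}\def\L{\mathcal{L}}
\def\RR{\mathcal{R}}\def\A{\mathcal{A}}\def\Q{\mathcal{Q}}\def\K{\mathcal{K}}
\def\T{\mathcal{T}}\def\W{\mathcal{W}}\def\N{\mathcal{N}}\def\CC{\mathcal{C}}
\def\cP{\mathcal{P}}\def\cZ{\mathcal{Z}}\def\cS{\mathcal{S}}
\def\m{\mathfrak{m}}\def\RG{\mathbf{R}\Gamma}\def\eps{\epsilon}
\begin{document}

\begin{center}
{\LARGE\bf Splitting Type of the Brieskorn Bundles\\[2mm] of a Lefschetz Pencil}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a projective manifold of dimension $n+1$ with a pencil of ample divisors whose base locus is smooth of codimension two. H. Movasati extended the $n$-th cohomology bundle of the affine fibers to three vector bundles $\H^n,{}'\H^n,{}''\H^n$ on $\PP^1$ and asked for their splitting types. We compute them, with no condition on the singular fibers. The formula involves Hodge numbers and one cohomology group of explicit complexes of Wronskians on $M$. For sufficiently ample pencils, and for all such pencils on toric or abelian varieties, ${}'\H^n$ and ${}''\H^n$ are given by the Hodge numbers alone. In general numerical invariants of the manifold and of the singularities do not determine the bundles, with the single exception of ${}''\H^1$. We also treat linear systems of any dimension $r$. Under a vanishing condition of Bott type, ${}'\H^n$ is then a homogeneous bundle on $\PP^r$ which does not depend on the system.
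\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

To an isolated critical point of a holomorphic function E. Brieskorn attached in \cite{bri} three modules of differential forms which extend the cohomology bundle of the Milnor fibration, and M. Sebastiani \cite{seb} showed that they are free. H. Movasati \cite{mov} made the same construction for a pencil of hyperplane sections $M_t$ of a projective manifold $M$ of dimension $n+1$, whose axis cuts $M$ transversally along $\RR$. His main theorem says that the resulting sheaves $\H^n,{}'\H^n,{}''\H^n$ are vector bundles on $\PP^1$ extending the Gauss-Manin bundle with fibers $H^n(M_t-\RR,\C)$. Each of them is therefore a sum of line bundles. After Corollary 1.1 of \cite{mov} he asks for a description of their degrees by numerical invariants of $M$ and of the singularities of the pencil.

In this article we determine the three bundles up to isomorphism (Theorem \ref{main}). The multiplicity of each line bundle is a linear expression in the Hodge numbers of $M$, $M_t$ and $\RR$, plus a correction which comes from the groups $H^q(M,\Omega^p_M(k))$ with $p+q=n+1$ and $k>0$. For ${}'\H^n$ and ${}''\H^n$ these groups make no contribution when the pencil is sufficiently ample, and then the singularities play no role at all (Corollary \ref{num}). One would like a numerical answer for all three bundles without any hypothesis. Theorem \ref{jump} shows that there is none: for every $n\geq1$ and each of the bundles, except ${}''\H^1$, two Lefschetz pencils in the same linear system can give different splitting types. Finally, Theorem \ref{high} replaces the pencil by a linear system of any dimension.

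The freeness of global Brieskorn modules over $\C[t]$ is known for all cohomologically tame functions by C. Sabbah \cite{sab}. A. Dimca and M. Saito \cite{ds} treat polynomials with isolated critical points and compute the determinant of periods. In our setting these two kinds of results correspond to the rank and the degree of the bundles. The closest precedent of our formula is due to G.-M. Greuel \cite{gre} and Greuel and H. Hamm \cite{gh}, who prove that the Brieskorn modules of an isolated complete intersection singularity are free and compute Poincar\'e series in the weighted homogeneous case (see also P. Bonnet \cite{bon}). When $M$ is a complete intersection, the answer for ${}'\H^n$ is implicit in their work, applied to the cone over $\RR$, and we take from there the idea of working on the cone. For other manifolds the cone need not even be Cohen-Macaulay. We remove its vertex and use the Akizuki-Nakano theorem instead. For other extensions of the cohomology bundle of hyperplane sections see C. Schnell \cite{sch} and T. Mordant \cite{mor}.

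{\bf Pencils of plane curves:} Take two curves of degree $d\geq2$ in $\PP^2$ meeting transversally and put $\gamma=(d-1)(d-2)/2$. Whatever the singular members of their pencil are, our formula gives
\[
{}'\H^1\cong\O(-1)^{d^2-1}\oplus\O(-2)^{2\gamma},\qquad
{}''\H^1\cong\O(-1)^{\gamma}\oplus\O(-2)^{d^2-1}\oplus\O(-3)^{\gamma}.
\]
For a general pencil it gives, together with Lemma \ref{generic},
\[
\H^1\cong\O(-2)^{3d-3}\oplus\O(-3)^{4\gamma}.
\]

All definitions and results are in \S\ref{s1}. In \S\ref{s2} we express the cohomology of the twisted bundles by means of forms on the cone. The three theorems are proved in \S\ref{s3}, \S\ref{s4} and \S\ref{s5}. Appendix \ref{apa} lists the known results that we use, and Appendix \ref{apb} contains the computation with Hodge numbers.

\section{The Brieskorn bundles and their decomposition}
\label{s1}

Let $n,r\geq1$, let $M$ be a connected complex projective manifold of dimension $n+r$ and $\L$ an ample line bundle. We write $\Omega^p_M(k)=\Omega^p_M\otimes\L^k$ and $K_M=\Omega_M^{n+r}$. Let $F_0,\dots,F_r$ be sections of $\L$ whose zero scheme $\RR$ is smooth of codimension $r+1$. This is assumed of all our linear systems; $r=1$ is the case of a pencil. Put $S=\bigoplus S_j=\C[t_0,\dots,t_r]$ and $\m=(t_0,\dots,t_r)$.

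The map $f=[F_0:\dots:F_r]:M-\RR\to\PP^r$ is affine. It extends to a map $g:V\to\PP^r$ on the blow-up of $M$ along $\RR$, and $g$ is the second projection on the exceptional divisor $A=\RR\times\PP^r$. So the critical set of $g$ misses $A$. Being proper and affine over $\PP^r$, it is finite over $\PP^r$, and by Sard's theorem
\begin{equation}\label{codim}
\text{the critical set of $f$ has codimension at least $n+1$ in $M$.}
\end{equation}
Let $\Omega^p_f=f_*\Omega^p_{(M-\RR)/\PP^r}$ and let $\H^i$ be the cohomology sheaves of $(\Omega_f^\bullet,d)$. Define
\[
{}'\H^n=\frac{\Omega^n_f}{d\Omega_f^{n-1}},\qquad
{}''\H^n=\frac{f_*\Omega^{n+1}_{M-\RR}}{\Omega^1_{\PP^1}\wedge d(f_*\Omega^{n-1}_{M-\RR})}\quad(\text{for } r=1).
\]
We use algebraic forms. Since $f_*\Omega^p_{M-\RR}$ is the direct limit of the coherent sheaves $g_*\Omega^p_V(kA)$, the sheaves of \cite{mov} are, by GAGA, the analytic sheaves associated to ours. In order to treat them together we put
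\[
\E_1=\H^n,\qquad \E_0={}'\H^n,\qquad \E_{-1}={}''\H^n\otimes\O(2).
\]
Over the regular values of $f$ each $\E_\eps$ is the $n$-th cohomology bundle of the fibers. From now on we fix $\eps\in\{-1,0,1\}$, with $\eps=0$ if $r>1$, and put $e=n+\eps$.

For a section $F$ of $\L$ and a local section $\omega$ of $\Omega^p_M(l)$, the Wronskian
\[
\{F,\omega\}=F\,d\omega-l\,dF\wedge\omega=F^{l+1}d(\omega/F^l)
\]
is a local section of $\Omega_M^{p+1}(l+1)$. As $\{F,\{F,\omega\}\}=0$ for all $F$, we get for $k\geq1$ a complex
\[
\W_k:\quad S_{k-1}\otimes\Omega_M^{e-k+1}(1)\to\cdots\to S_1\otimes\Omega_M^{e-1}(k-1)\to\Omega_M^e(k)
\]
with differential $h\otimes\omega\mapsto\sum_i\frac{\partial h}{\partial t_i}\otimes\{F_i,\omega\}$ and with the $p$-forms in degree $p$. Put
\[
\delta_k=\begin{cases}
\dim\HH^{n+r}(M,\W_k)&\text{if } k\geq1,\\
h^0(M,K_M(k+2))&\text{if } k\leq-2\text{ and }\eps=-1,\\
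0&\text{otherwise.}
\end{cases}
\]
These numbers are easy to find when a part of Bott's vanishing theorem holds on $M$:
\[
(B_i)\qquad H^q(M,\Omega^p_M(k))=0\quad\text{for all } k>0,\ q>0,\ p+q=i.
\]
All the $(B_i)$ hold when $\L$ is a sufficiently high power of an ample bundle. They hold for every ample $\L$ when $M$ is an abelian variety or a toric manifold \cite{btlm}. If $M$ is a complete intersection and $\L=\O_M(d)$, then $(B_i)$ holds for $i<\dim M$, by \ref{van}.

\begin{lem}\label{easy}
Let $\eps\leq0$. If $(B_{n+r})$ or $(B_{n+r-1})$ holds, or if $e=0$, then for $k\geq1$
\[
\delta_k=\sum_{0\leq j<k}\binom{j+r}{r}\,h^{r-\eps+j}(M,\Omega_M^{e-j}(k-j)).
\]
\end{lem}
\begin{proof}
The right side is the dimension of the part of total degree $n+r$ of the spectral sequence $E_1^{p,q}=H^q(M,\W_k^p)$. No nonzero differential leaves this part, by \ref{van}. Its terms have $q>0$, because $e<n+r$. So the differentials that reach it start from terms with $q>0$ and $p+q=n+r-1$. Under each of the hypotheses their source or their target is zero.
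\end{proof}

Let now $r=1$ and let $D$ be a smooth member of the pencil. For $p\in\Z$ put
\begin{align*}
m_p&=h^{p,n+1-p}(M)-h^{p-1,n-p}(M),\\
v_p&=h^{p,n-p}(D)-h^{p,n-p}(M),\\
\rho_p&=h^{p,n-1-p}(\RR)-h^{p,n-1-p}(M).
\end{align*}
These are the Hodge numbers of the middle primitive cohomology of $M$ and of the vanishing cohomologies of $D$ and $\RR$. They depend only on $(M,\L)$. Put also $b=b_n(M)-b_{n-2}(M)$. Our main result is:

\begin{theo}\label{main}
For every pencil with smooth base locus of codimension two, and for $\eps=-1,0,1$,
\[
\E_\eps\cong\O^{\,b}\oplus\bigoplus_{l\in\Z}\O(-l)^{a_l},
\]
where, with $p=l-\eps$,
\[
a_l=\rho_{p-1}+l\,(v_{p-1}-v_p)+(l-1)\,m_{p-1}-l\,m_p+\delta_l-2\delta_{l-1}+\delta_{l-2}.
\]
\end{theo}

The proof does not assume the local freeness of $\E_\eps$, which is obtained on the way.

\begin{cor}\label{num}
\begin{enumerate}
\item If $(B_{n+1})$ holds, then ${}'\H^n$ and ${}''\H^n$ are determined by the Hodge numbers of $M$, $D$ and $\RR$. Namely, all $\delta_k$ are zero, except that $\delta_{-2}=m_0$ for $\eps=-1$.
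\item If $(B_n)$ holds, then ${}'\H^n$ and ${}''\H^n$ depend only on $(M,\L)$.
\item On every surface ${}''\H^1$ depends only on $(M,\L)$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma \ref{easy}. In the first case we also use that $h^0(K_M(k+2))=h^{n+1}(\L^{-k-2})=0$ for $k<-2$.
\end{proof}

By a Lefschetz pencil we mean one in which every singular member has a single singular point, which is non-degenerate. All Lefschetz pencils in $|\L|$ have the same number and the same type of singularities. The next theorem shows that part 3 of the corollary is the only statement of its kind, and that parts 1 and 2 do not extend to $\H^n$.

\begin{theo}\label{jump}
Let $n\geq1$ and $(n,\eps)\neq(1,-1)$. There are a manifold $M$ of dimension $n+1$, a very ample $\L$ and two Lefschetz pencils in $|\L|$ whose bundles $\E_\eps$ are not isomorphic. For $\eps=1$ one can take $M=\PP^{n+1}$ and $\L=\O(d)$ with any $d\geq2n+4$.
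\end{theo}

For $\H^n$ on $\PP^{n+1}$ the number $\delta_k$ is the corank of an explicit linear map, see (\ref{div}). For a general pencil it is zero when $2k\geq n+3$. We do not evaluate its generic value in the range $2\leq k<(n+3)/2$, which is empty for $n=1$.

We return to arbitrary $r$. Let $P^{p,q}$ be the primitive part of $H^{p,q}(M)$ with respect to $c_1(\L)$. If $G_\bullet$ is the minimal graded free resolution of $S/\m^a$, let $\cS_{i,a}$ be the bundle on $\PP^r$ associated to $\ker(G_i\to G_{i-1})$. For instance $\cS_{i,1}=\Omega^i_{\PP^r}$.

\begin{theo}\label{high}
For every $r$, the sheaves $\H^i$, $i<n$, are trivial vector bundles on $\PP^r$ and ${}'\H^n$ is locally free. If $r\geq2$ and $(B_i)$ holds for $n<i<n+r$, then
\[
{}'\H^n\cong\bigoplus_{i=1}^{r-1}\bigoplus_{p=0}^{n}P^{p,n+i-p}\otimes\cS_{i,n+1-p}\ \oplus\ \bigoplus_{l\geq0}\O(-l)^{c_l},
\]
where the $c_l$ depend only on $M$, $\L$ and $r$. In particular ${}'\H^n$ is homogeneous and does not depend on the linear system.
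\end{theo}

For example, for a net of divisors of type $(1,1)$ on $\PP^1\times\PP^2$ the general fiber of $f$ is $\PP^1$ minus three points, and ${}'\H^1\cong\Omega^1_{\PP^2}$.

\section{Relative forms on the cone}
\label{s2}

Let $X={\rm Spec}_M\bigoplus_{k\in\Z}\L^k$. It is a $\C^*$-bundle over $M$ on which the sections of $\L^k$ are the functions of weight $k$. Let $\A^p_k$ be the vector bundle on $M$ of $p$-forms of weight $k$ on $X$, and let $\iota$ be the contraction with the Euler vector field. We have $d\iota+\iota d=k$ on $\A_k^\bullet$ and an exact sequence
\begin{equation}\label{euler}
0\to\Omega^p_M(k)\to\A^p_k\stackrel{\iota}{\to}\Omega_M^{p-1}(k)\to0.
\end{equation}
Consequently
\begin{equation}\label{exact}
\A_k^\bullet\text{ is exact and }\A^p_k=d\A_k^{p-1}\oplus\Omega_M^p(k)\quad\text{for }k\neq0.
\end{equation}
The sheaves $\Q^p_k=\A^p_k/\sum_i dF_i\wedge\A^{p-1}_{k-1}$ form the part of weight $k$ of the relative de Rham complex of $\phi=(F_0,\dots,F_r):X\to\C^{r+1}$. A superscript $\leq e$ will denote the quotient of a complex by its terms of degree $>e$. For $\eps\geq0$ put $\K_k=\Q_k^{\leq e}$. For $\eps=-1$ let $\K_k$ be the complex
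\[
\Q^0_k\to\cdots\to\Q_k^{n-1}\to\A^{n+2}_{k+2}\cong K_M(k+2),
\]
whose last map is $\omega\mapsto dF_0\wedge dF_1\wedge d\omega$. In this case we have
\begin{equation}\label{second}
0\to K_M(k+2)[-n]\to\K_k\to\Q_k^{\leq e}\to0.
\end{equation}
Let $\CC=f_*(\K_0|_{M-\RR})$. Over $\{F_i\neq0\}$ the function $F_i$ is a fiber coordinate of $X$, and $\Q_k^\bullet=F_i^k\,\Omega^\bullet_{(M-\RR)/\PP^r}$. Hence $f_*(\K_k|_{M-\RR})=\CC(k)$, and the $n$-th cohomology sheaf of $\CC$ is $\E_\eps$.

\begin{lem}\label{comp}
The cohomology sheaves of $\CC$ are coherent and vanish in degrees $>n$. For $k\geq-r$ and all $i$, the restriction $\HH^i(M,\K_k)\to\HH^i(\PP^r,\CC(k))$ is an isomorphism.
\end{lem}
\begin{proof}
Near $A$ the map $g$ is smooth, $A$ is smooth over $\PP^r$, and $\K_0|_{V-A}$ is the relative de Rham complex of $g$. Its extension to $V$ with logarithmic poles along $A$ is quasi-isomorphic to the extension with arbitrary poles, as one sees by filtering by the order of the pole. The logarithmic complex has coherent terms and $\O_{\PP^r}$-linear differentials, and $g$ is proper. This gives the coherence.

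There is a term of degree $n+1$ only when $\eps=r=1$. It has finite length and is supported at the critical points. On an affine open set a form of top degree agrees with an exact form up to any given order at finitely many points. So $d$ maps onto this term.

Since $f$ is affine, the last assertion follows if the local cohomology of $\K_k$ along $\RR$ is zero. Along $X_0=\phi^{-1}(0)$ the map $\phi$ is smooth of relative dimension $n$, so $\K_k\cong\Q_k^\bullet$ near $\RR$ in all three cases. By flatness, the only nonzero local cohomology sheaf of $\Omega^p_{X/\C^{r+1}}$ along $X_0$ is
\[
\Omega^p_{X/\C^{r+1}}\otimes_SH^{r+1}_{\m}(S).
\]
The module $H^{r+1}_\m(S)$ lives in the degrees $-a$ with $a\geq r+1$. Filter it by the submodules of elements of degree $\geq-a$. On the part of weight $k$ of the local cohomology complex this gives an exhaustive increasing filtration, whose quotients are sums of copies of the part of weight $k+a$ of $\Omega^\bullet_{X_0}$. As $k+a>0$, the homotopy $\iota$ shows that they are exact.
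\end{proof}

Next we resolve the sheaves $\Q^p_k$ by Koszul complexes. On $S\otimes\bigoplus_l\A_l^\bullet$ consider the operators
\[
\mathbf d(h\otimes\omega)=h\otimes d\omega+\sum_i\frac{\partial h}{\partial t_i}\otimes dF_i\wedge\omega,\qquad
z_i(h\otimes\omega)=h\otimes F_i\omega-t_ih\otimes\omega.
\]
We have $\mathbf d^2=0$, and the $z_i$ commute with $\mathbf d$ and with each other. All of them preserve the sum of the $S_j\otimes\A^p_l$ with $j+p>e$. The quotient by this sum is $\bigoplus_k\T_k$, where
\[
\T_k=\bigoplus_{j+p\leq e}S_j\otimes\A^p_{k-j}
\]
is a complex with the $p$-forms in degree $p$.

\begin{lem}\label{res}
Setting $t=0$ gives a quasi-isomorphism $\T_k\to\Q_k^{\leq e}$, which transforms $z_i$ into the multiplication by $F_i$.
\end{lem}
\begin{proof}
Filtering by $j+p$, we have to prove that for $c\leq e$ the complex
\[
0\to S_c\otimes\A^0_{k-c}\to\cdots\to S_1\otimes\A_{k-1}^{c-1}\to\A_k^c
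\]
resolves $\Q_k^c$. Where the $dF_i$ are linearly independent, this follows from the exactness of the polynomial de Rham complex in $t_0,\dots,t_r$. They are dependent only over the critical set of $f$. As $c\leq n+1$, we conclude by (\ref{codim}) and \ref{acy}.
\end{proof}

Let $\cP_k\subset\cP_k^+\subset\T_k$ be the subcomplexes given by $j<k$ and by $j\leq k$. Put
\[
\cZ_k=\cP_k^+/\cP_k=S_k\otimes\A_0^{\leq e-k},\qquad \N_k=\T_k/\cP_k^+.
\]
Thus $\cP_k$, $\cZ_k$ and $\N_k$ are made of forms of positive, zero and negative weight.

\begin{lem}\label{three}
\begin{enumerate}
\item $\HH^i(\cP_k)=0$ for $i>n+r$, and $\HH^i(\N_k)=0$ for $i<n+r$.
\item $\cP_k$ is quasi-isomorphic to $\W_k$ for $k\geq1$, and is zero for $k\leq0$.
\item The sequences $0\to\HH^i(\cP_k)\to\HH^i(\cP^+_k)\to\HH^i(\cZ_k)\to0$ are exact.
\end{enumerate}
\end{lem}
\begin{proof}
Filter $\T_k$ by $j$. By (\ref{exact}) the graded piece of index $j\neq k$ is quasi-isomorphic to $S_j\otimes\Omega_M^{e-j}(k-j)$ placed in degree $e-j$. Now \ref{van} gives the first part.

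For the same reason $\cP_k$ is quasi-isomorphic to its quotient with terms $S_j\otimes(\A^{e-j}_{k-j}/d\A^{e-j-1}_{k-j})$, which are the terms of $\W_k$. For $\omega\in\Omega^p_M(l)$, $l>0$, we have modulo exact forms
\[
(l+1)\,dF\wedge\omega\equiv\iota d(dF\wedge\omega)=-\{F,\omega\}.
\]
So the two differentials differ in each degree by a nonzero constant. This proves the second part.

The map $S_k\otimes\A_0^\bullet\to\cP^+_k$, $h\otimes\omega\mapsto h(z_0,\dots,z_r)(1\otimes\omega)$, is a morphism of complexes. Its composition with $\cP_k^+\to\cZ_k$ is $(-1)^k$ times the natural projection, which is onto in hypercohomology by \ref{zero}. This proves the third part.
\end{proof}

The same filtration gives
\begin{equation}\label{chiN}
\chi(\N_k)=\sum_{j>k}(-1)^{e-j}\dim S_j\cdot\chi(M,\Omega_M^{e-j}(k-j)).
\end{equation}

\begin{pro}\label{top}
For $k\geq-r$ we have $h^r(\PP^r,\E_\eps(k))=\delta_k+\gamma_k$, where
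\[
\gamma_k=(-1)^{n+r}\chi(\N_k)+\sum_{i\geq0}(-1)^i\dim\HH^{n+r+i}(\cZ_k)
\]
does not depend on $F_0,\dots,F_r$.
\end{pro}
\begin{proof}
Write $N=n+r$. By Lemma \ref{comp}, $\HH^N(\K_k)=H^r(\E_\eps(k))$ and $\HH^i(\K_k)=0$ for $i>N$. By Lemma \ref{res} the same is true for $\T_k$; when $\eps=-1$ we also use (\ref{second}) and the vanishing of $H^q(K_M(k+2))$ for $q>0$. By Lemma \ref{three}, $\HH^i(\cP_k^+)=\HH^i(\cZ_k)$ for $i>N$. We obtain an exact sequence
\[
0\to\HH^N(\cP_k^+)\to H^r(\E_\eps(k))\to\HH^N(\N_k)\to\HH^{N+1}(\cZ_k)\to0
\]
and isomorphisms $\HH^i(\N_k)\cong\HH^{i+1}(\cZ_k)$ for $i>N$. The first term has dimension $\delta_k+\dim\HH^N(\cZ_k)$, and $\HH^i(\N_k)=0$ for $i<N$. Counting dimensions gives the formula. Neither $\cZ_k$ nor the right side of (\ref{chiN}) involves the $F_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{s3}

Here $r=1$. We begin with the negative twists.

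\begin{lem}\label{neg}
For $k\leq-1$ we have $H^0(\E_0(k))=H^0(\E_1(k))=0$ and $H^0(\E_{-1}(k))\cong H^0(M,K_M(k+2))$.
\end{lem}
\begin{proof}
Since $\T_{-1}=\N_{-1}$, Lemmas \ref{res} and \ref{three} give $\HH^n(\Q_{-1}^{\leq e})=0$. On a curve the edge map $\HH^n(\CC(-1))\to H^0(\E_\eps(-1))$ is onto. With Lemma \ref{comp} this settles the cases $\eps=0,1$.

Let $\eps=-1$ and consider the natural maps
\[
\tau_k:H^0(M,K_M(k+2))\to H^0(\E_{-1}(k)),
\]
which together are $S$-linear. By (\ref{second}) and the above, $\tau_{-1}$ is onto. Suppose that $\tau_0(\omega)=0$. On a smooth member $M_t=\{F_1=tF_0\}$ the residue of $\omega/(F_0(F_1-tF_0))$ is an $n$-form with logarithmic poles along $\RR$, and it is exact on $M_t-\RR$. Such a form is zero \cite[3.2.13, 3.2.14]{del}. So $\omega$ vanishes along all these $M_t$, and $\omega=0$. Multiplying by powers of $F_0$, we see that $\tau_k$ is injective for all $k\leq0$. In particular $\tau_{-1}$ is bijective.

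If $U_k$ denotes either the source or the target of $\tau_k$, the Koszul complex gives an exact sequence $0\to U_{k-1}\to U_k^{2}\to U_{k+1}$. For the source this holds because $F_0,F_1$ is a regular sequence. Hence, if $\tau_k$ is bijective and $\tau_{k+1}$ is injective, then $\tau_{k-1}$ is bijective. We conclude by descending induction.
\end{proof}

The coherent sheaf $\E_\eps$ has therefore no sections after a sufficiently negative twist. So it has no torsion, and it is a sum of line bundles. Put
\[
w_p=m_p+v_p,\qquad s_p=w_p+v_{p-1}+\rho_{p-1}.
\]
By Proposition \ref{top} and \ref{count}, the rank of $\E_\eps$ is $b+\sum_p(s_p-w_p)$, we have $h^0(K_M(1))=s_0$, and for $k\geq-1$
\[
h^1(\E_\eps(k))=\delta_k+\sum_{p+\eps>k}\big((p+\eps-k-1)s_p+(k+1)w_p\big).
\]
Taking $k=-1$ and using Lemma \ref{neg}, we find in all three cases
\[
\deg\E_\eps=\chi(\E_\eps(-1))=-\sum_p(p+\eps)s_p.
\]
The Riemann-Roch formula now gives, for $k\geq-1$,
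\[
h^0(\E_\eps(k))=\delta_k+b\max(k+1,0)+\sum_{p+\eps\leq k}\big((k+1-p-\eps)s_p-(k+1)w_p\big).
\]
This is also true for $k\leq-2$, by Lemma \ref{neg} and the definition of $\delta_k$. The multiplicity of $\O(-l)$ in $\E_\eps$ is the second difference
\[
h^0(\E_\eps(l))-2h^0(\E_\eps(l-1))+h^0(\E_\eps(l-2)).
\]
The term $\delta_k$ contributes $\delta_l-2\delta_{l-1}+\delta_{l-2}$, and the next one gives the summand $\O^{\,b}$. With $p=l-\eps$, the sum contributes
\[
s_p-(l+1)w_p+(l-1)w_{p-1}=\rho_{p-1}+l(v_{p-1}-v_p)+(l-1)m_{p-1}-l\,m_p.
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{jump}}
\label{s4}

By Proposition \ref{top} it suffices to find two Lefschetz pencils with different values of some $\delta_k$, $k\geq1$. If a subspace of $H^0(M,\L)$ defines an embedding of $M$, then a general pencil inside it is a Lefschetz pencil (see \cite{lam}). We will compare such a pencil with a general pencil of $|\L|$. In this section
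\[
\nu=n+2,\qquad J=(x_1^{d-1},\dots,x_\nu^{d-1}),\qquad R=\C[x_1,\dots,x_\nu]/J.
\]
The graded ring $R$ is the cohomology ring of $(\PP^{d-2})^\nu$. It satisfies Poincar\'e duality with top degree $\sigma=\nu(d-2)$.

\medskip
{\bf The bundle $\H^n$:} Let $\eps=1$, $M=\PP^{n+1}$ and $\L=\O(d)$, $d\geq2$. By Bott's vanishing, $\delta_k$ is the dimension of the cokernel of the last map of $H^0(\W_k)$. For $l>0$ the exterior derivative identifies $H^0(\Omega^p_M\otimes\L^l)$ with the closed polynomial $(p+1)$-forms of weight $ld$ on $\C^\nu$, and $d\{F,\omega\}=(l+1)\,dF\wedge d\omega$. Closed $(\nu-1)$-forms correspond to vector fields without divergence. So, for $k\geq1$, $\delta_k$ is the codimension, in the polynomials of degree $kd-\nu$, of the image of
\begin{equation}\label{div}
(\xi,\eta)\mapsto\xi(F_0)+\eta(F_1),\qquad {\rm div}\,\xi={\rm div}\,\eta=0,
\end{equation}
where $\xi$ and $\eta$ are homogeneous polynomial vector fields of the appropriate degree.

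\begin{lem}\label{generic}
For a general pencil, $\delta_k=0$ whenever $2k\geq n+3$.
\end{lem}
\begin{proof}
Surjectivity of (\ref{div}) in a given degree is an open condition on $(F_0,F_1)$. Take first $F_0=\sum x_i^d$ and $F_1=\sum b_ix_i^d$ with distinct $b_i$, and call $\Phi$ the map (\ref{div}). Let $\varphi$ be a polynomial, with partial derivatives $\varphi_i$, $\varphi_{ij}$. The pair $\eta=\varphi_j\partial_i-\varphi_i\partial_j$, $\xi=-b_j\eta$, where $i\neq j$, is sent to a nonzero constant times $x_i^{d-1}\varphi_j$. Hence the image of $\Phi$ is $J$.

Choose $(c_1,c_2,c_3)\neq0$ with $\sum c_i=\sum b_ic_i=0$. Put
\[
\eta=c_1\varphi_{23}\partial_1+c_2\varphi_{13}\partial_2+c_3\varphi_{12}\partial_3,
\]
and define $\xi$ in the same way with $-b_ic_i$ instead of $c_i$. Both fields have zero divergence, and $\Phi(\xi,\eta)=0$. Let $\ell=\sum x_i$ and $\Psi(\xi,\eta)=\eta(\ell^d)$. The polynomial $\eta(\ell)=c_1\varphi_{23}+c_2\varphi_{13}+c_3\varphi_{12}$ is arbitrary, because a nonzero differential operator with constant coefficients is onto. So $\Psi(\ker\Phi)$ contains all multiples of $\ell^{d-1}$.

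As observed by R. Stanley \cite{sta}, the hard Lefschetz theorem applies to $R$ and $\ell$. Thus $\ell^{d-1}:R_{i-d+1}\to R_i$ is onto when $2i-d+1\geq\sigma$. For $i=kd-\nu$ this inequality follows from $2k\geq\nu+1$. In these degrees ${\rm Im}\,\Phi+\Psi(\ker\Phi)$ is the whole space, and so $\Phi+\tau\Psi$ is onto for small $\tau\neq0$. This is the map (\ref{div}) for the pair $(F_0,F_1+\tau\ell^d)$. Finally, only finitely many $k$ need to be considered: the summands of $\H^n$ have degree $\leq0$ by Lemma \ref{neg} and their sum is fixed, so $\delta_k=0$ beyond a bound independent of the pencil.
\end{proof}

In particular $\delta_{n+1}=0$ for a general pencil. On the other hand the monomials $x_i^{d-1}x_j$, $1\leq i,j\leq\nu$, define an embedding of $\PP^{n+1}$. If $F_0$ and $F_1$ lie in their span, the image of (\ref{div}) lies in the ideal $(x_1^{d-2},\dots,x_\nu^{d-2})$. The quotient by this ideal is nonzero in all degrees from $0$ to $\nu(d-3)$, and $0\leq(n+1)d-\nu\leq\nu(d-3)$ when $d\geq2\nu$. So these pencils have $\delta_{n+1}>0$, and the case $\eps=1$ is proved.

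\medskip
{\bf The bundles ${}'\H^n$ and ${}''\H^n$:} Let $\eps\leq0$ and $q=1-\eps$. Our hypothesis means that $q\leq n$. Let $C=\{G=0\}$ be a smooth plane quartic and $H=H^0(C,\O(2))$, the $6$-dimensional space of conics.

\begin{lem}\label{gauss}
The map $\wedge^2H\to H^0(C,\Omega_C^1\otimes\O(4))$, $h\wedge h'\mapsto h\,dh'-h'\,dh$, is injective.
\end{lem}
\begin{proof}
The $SL_3$-module $\wedge^2H$ is irreducible, so it embeds in the space of $1$-forms on $\C^3$ with cubic coefficients which are killed by the Euler field. If such a form $\omega$ pulls back to zero on $C$, it gives a section of the conormal bundle twisted by $\O(4)$, which is $\O_C$. So $\omega\equiv\kappa\,dG$ modulo $G$ with $\kappa\in\C$, and $\omega=\kappa\,dG$ for reasons of degree. Contraction with the Euler field gives $\kappa=0$.
\end{proof}

Let $Y\subset\PP^{n+1}$ be the Fermat hypersurface of degree $d=n+23$. Write
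\[
(n+1-q)d-\nu=2a+c,\qquad c\in\{0,1\},
\]
so that $10\leq a\leq n(d-3)$. Take $M=Y\times C$ and $\L=\O_Y(a)\boxtimes\O_C(2)$. The complex $\W_2$ has two terms. By \ref{van}, $\delta_2$ is equal to a constant minus the rank of
\[
\Theta:S_1\otimes H^q(M,\Omega_M^{n-q}\otimes\L)\to H^q(M,\Omega_M^{n+1-q}\otimes\L^2).
\]
On $C$ the bundles $\O(j)$, $j\geq2$, have no $H^1$, and $\Omega^1_C=\O(1)$. On $Y$ we have $H^q(\Omega_Y^{n-q-1}\otimes\O(a))=H^q(\Omega_Y^{n-q+1}\otimes\O(2a))=0$ by \ref{van}. So the K\"unneth formula and \ref{jac} turn $\Theta$ into a map
\[
S_1\otimes R_{\sigma-c-a}\otimes H\to R_{\sigma-c}\otimes H^0(C,\Omega^1_C\otimes\O(4)).
\]
Let $h_0,\dots,h_5$ be a basis of $H$ and write $F_0=\sum y_i\otimes h_i$, where the $y_i$ have degree $a$. Only the derivative along $C$ contributes to $\Theta$, and therefore
\[
\Theta(t_0\otimes\alpha\otimes h)=\pm\sum_iy_i\alpha\otimes(h_i\,dh-h\,dh_i).
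\]
The same holds for $t_1$ and $F_1$. By Lemma \ref{gauss} we may regard the image of $\Theta$ as a subspace of $R_{\sigma-c}\otimes\wedge^2H$.

For general $F_0$ the image is this whole space. Indeed, it is enough that the map $R_{\sigma-c-a}\to R_{\sigma-c}^6$, $\alpha\mapsto(y_i\alpha)$, be onto, or that its dual $R_c^6\to R_{a+c}$, $(\beta_i)\mapsto\sum\beta_iy_i$, be injective. This is an open condition. It holds for $y_i=x_1^{2i}x_2^{10-2i}y$, where $y$ is a monomial of degree $a-10$ in $x_3,\dots,x_\nu$ with exponents at most $d-3$, because the products of the $y_i$ with the monomials of degree $c$ are distinct nonzero monomials of $R$.

Now choose a subspace $T\subset H$ of dimension $4$ which embeds $C$ in $\PP^3$. Then $H^0(\O_Y(a))\otimes T$ embeds $M$. For a pencil in this subspace, the image of $\Theta$ lies in $R_{\sigma-c}\otimes(T\wedge H)$. Since $\dim T\wedge H=14$ and $\dim\wedge^2H=15$, its $\delta_2$ is larger than that of a general pencil.\qed

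\section{Proof of Theorem \ref{high}}
\label{s5}

Here $\eps=0$, $\CC=\Omega_f^{\leq n}$ and $\E={}'\H^n$. For $1\leq j\leq r$ we have $\T_{-j}=\N_{-j}$. So Lemmas \ref{comp}, \ref{res} and \ref{three} give
\begin{equation}\label{conc}
\HH^i(\PP^r,\CC(-j))=0\quad\text{for } i\neq n+r,\ 1\leq j\leq r.
\end{equation}
By \ref{bei}, the cone of $\RG(\CC)\otimes\O\to\CC$ is then an iterated extension of copies of $\Omega^j_{\PP^r}(j)$ placed in the degrees $n+r-j\geq n$. Hence $\H^i\cong\HH^i(\CC)\otimes\O$ for $i<n$.

Since the bundles $\O(-j)$, $1\leq j\leq r$, are acyclic, (\ref{conc}) holds for $\E[-n]$ as well. Thus the cone of $\RG(\E)\otimes\O\to\E$ is an iterated extension of copies of $\Omega^j_{\PP^r}(j)[j-r]$. For $k<0$, Bott's formula gives $H^q(\Omega_{\PP^r}^j(j+k))=0$ for $q<j$, and $H^q(\O(k))=0$ for $q<r$. It follows that
\begin{equation}\label{low}
H^i(\PP^r,\E(k))=0\quad\text{for } i<r,\ k<0.
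\end{equation}
By Serre duality this forces $\mathcal{E}xt^i(\E,\O)=0$ for $i>0$, and $\E$ is locally free.

Suppose now that $r\geq2$ and that $(B_i)$ holds for $n<i<n+r$. The operators $z_i$ make $\cP^+=\bigoplus\cP_k^+$ and $\cZ=\bigoplus\cZ_k$ into complexes of graded $S$-modules. Using $\cP^+_k\subset\T_k\to\K_k$ and $\CC\to\E[-n]$ we get morphisms
\[
\RG(M,\cZ)\longleftarrow\RG(M,\cP^+)\longrightarrow\bigoplus_k\RG(\PP^r,\E(k))[-n]
\]
in the derived category of graded $S$-modules. Both are isomorphisms on $H^i$ for $n<i<n+r$. For the left one this follows from Lemma \ref{three}, since $(B_i)$ gives $\HH^i(\W_k)=0$. For the right one, in weights $k<0$ both sides vanish by (\ref{low}). In weights $k\geq0$ we use Lemmas \ref{comp} and \ref{res}, the vanishing of $\HH^i(\N_k)$ for $i<n+r$, and the triviality of the lower cohomology sheaves of $\CC$. This argument for the right morphism works also for $i=n$.

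Let $\Gamma$ be the total \v Cech complex of $\A_0^\bullet$ for an affine covering of $M$, and $\Gamma^{\geq p}$ the subcomplex of forms of degree at least $p$. Then
\[
\RG(M,\cZ)=\bigoplus_kS_k\otimes\Gamma/\Gamma^{\geq n-k+1},
\]
and $z_i$ acts as $-t_i$. By \ref{zero}, every class in $H^q(\A_0^p)$ is the leading term of a cocycle of $\Gamma^{\geq p}$. Choosing such cocycles linearly, we obtain a filtered quasi-isomorphism $\bigoplus H^q(\A_0^p)[-p-q]\to\Gamma$. Therefore
\[
\RG(M,\cZ)\cong\bigoplus_{p\leq n,\ q}H^q(\A_0^p)\otimes(S/\m^{n+1-p})[-p-q].
\]
For $p+q<n+r$ we have $H^q(\A_0^p)=P^{p,q}$. So the truncation of $\bigoplus_k\RG(\E(k))$ to the degrees $1,\dots,r-1$ is
\[
\bigoplus_{i=1}^{r-1}\bigoplus_{p=0}^nP^{p,n+i-p}\otimes(S/\m^{n+1-p})[-i].
\]
Now \ref{hor} gives the stated decomposition, and (\ref{low}) excludes summands $\O(-l)$ with $l<0$.

As $H^r(\O(k-l))\neq0$ exactly for $l\geq k+r+1$, the $c_l$ with $l\geq1$ are determined by the numbers $h^r(\E(k))$, $k\geq-r$. These do not depend on the linear system, by Proposition \ref{top} and Lemma \ref{easy}, which applies because $(B_{n+r-1})$ holds. Finally $c_0$ is determined by $h^0(\E)=\dim\HH^n(\cZ_0)$.\qed

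\appendix
\section{Results from projective geometry}
\label{apa}

In this appendix the twists on subvarieties of a projective space are by $\O(1)$.

\begin{app}\label{van}\rm
(Akizuki-Kodaira-Nakano, see \cite{ev}) For $k>0$ we have $H^q(M,\Omega^p_M\otimes\L^k)=0$ if $p+q>\dim M$, and $H^q(M,\Omega_M^p\otimes\L^{-k})=0$ if $p+q<\dim M$.

(Bott) On a projective space $H^q(\Omega^p(k))=0$ if $q>0$ and $k>0$, and also if $q<p$ and $k<p$.

(Flenner \cite[Satz 8.11]{fle}) On a smooth complete intersection $Y$ we have $H^q(\Omega_Y^p(k))=0$ if $0<q<\dim Y$, $p+q\neq\dim Y$ and $k\neq0$.
\end{app}

The next statement is a well-known variant of Griffiths' description of the cohomology of a hypersurface.

\begin{app}\label{jac}
Let $Y\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$ with Jacobian ring $R$. For $1\leq q\leq n$ and $k>0$ there are isomorphisms $H^q(\Omega_Y^{n-q}(k))\cong R_{(q+1)d-n-2+k}$, compatible with multiplication by polynomials.
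\end{app}
\begin{proof}
In the sequence $0\to\Omega^p_Y(k)\to\Omega^{p+1}_{\PP^{n+1}}(k+d)|_Y\to\Omega_Y^{p+1}(k+d)\to0$ the middle term has no higher cohomology and its sections extend to $\PP^{n+1}$, by Bott's vanishing. For $p=n-1$ this presents $H^1(\Omega_Y^{n-1}(k))$ as the quotient of $H^0(\O_Y(2d-n-2+k))$ by the Jacobian ideal. For $q\geq2$ it gives $H^q(\Omega_Y^{n-q}(k))\cong H^{q-1}(\Omega_Y^{n-q+1}(k+d))$.
\end{proof}

\begin{app}\label{acy}\rm
(Peskine-Szpiro \cite{ps}) Let $0\to\mathcal F_c\to\cdots\to\mathcal F_0$ be a complex of vector bundles on a smooth variety. If it is exact at $\mathcal F_c,\dots,\mathcal F_1$ outside a closed set of codimension at least $c$, then it is exact at these terms everywhere.
\end{app}

\begin{app}\label{bei}\rm
(Beilinson \cite{be}) Let $\CC$ be a bounded complex with coherent cohomology on $\PP^r$. The cone of $\RG(\CC)\otimes\O\to\CC$ is an iterated extension of the objects $\RG(\CC(-j))\otimes\Omega^j_{\PP^r}(j)[j]$, $1\leq j\leq r$.
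\end{app}

\begin{app}\label{hor}\rm
(Horrocks \cite{ho}, in the form of \cite[\S2]{wal}) Let $\E$ be a vector bundle on $\PP^r$. Let $G^\bullet$ be the minimal graded free resolution of the complex $\tau_{>0}\tau_{<r}\bigoplus_k\RG(\E(k))$. Then $\E$ is the direct sum of the sheaf associated to $\ker(G^0\to G^1)$ and of line bundles.
\end{app}

\section{Some computations with Hodge numbers}
\label{apb}

\begin{app}\label{zero}
$H^q(\A^p_0)$ is isomorphic to $P^{p,q}$ for $p+q\leq\dim M$, and to the kernel of $c_1(\L)$ on $H^{p-1,q}(M)$ for $p+q>\dim M$. The spectral sequence $H^q(\A_0^p)\Rightarrow\HH^{p+q}(\A_0^\bullet)$ degenerates at $E_1$. In particular $\HH^i(\A_0^\bullet)\to\HH^i(\A_0^{\leq c})$ is onto, and its target has dimension $\sum_{p\leq c}h^{i-p}(\A_0^p)$.
\end{app}
\begin{proof}
For $k=0$ the connecting maps of (\ref{euler}) are nonzero multiples of the product with $c_1(\L)$. The hard Lefschetz theorem gives the first assertion, and shows that the total dimension of $E_1$ is $2\sum\dim P^{p,q}$. By (\ref{exact}) the abutment is $H^*(X,\C)$, which has the same dimension by the Gysin sequence of the $\C^*$-bundle $X\to M$.
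\end{proof}

\begin{app}\label{count}
Let $r=1$ and let $w_p,s_p$ be as in \S\ref{s3}. Then $b_n(D-\RR)=b+\sum_p(s_p-w_p)$, $h^0(K_M(1))=s_0$, and for $k\geq-1$
\[
\gamma_k=\sum_{p+\eps>k}\big((p+\eps-k-1)s_p+(k+1)w_p\big).
\]
\end{app}
\begin{proof}
By the Lefschetz theorems the Gysin sequence reads
\[
0\to H^{n-2}(\RR)\to H^n(D)\to H^n(D-\RR)\to H^{n-1}(\RR)\to H^{n+1}(D)\to0,
\]
and it gives $b_n(D-\RR)=b+\sum(v_p+\rho_p)$. This is the first assertion.

Write $m=\sum m_pu^p$, and in the same way $v,\rho,w,s$, so that $w=m+v$ and $s=w+u(v+\rho)$. Put
\[
\pi_i=\sum_p\dim P^{p,i-p}\,u^p,\qquad \theta=\sum_{i\leq n}(-1)^iu^{n+1-i}\pi_i,
\]
and $\chi_Y=\sum(-1)^{p+q}h^{p,q}(Y)u^p$ for a projective manifold $Y$. The Lefschetz theorems give
\begin{equation}\label{lef}
\chi_M-\chi_D=\theta+(-1)^{n+1}w,\qquad u(\chi_D-\chi_\RR)=\theta+(-1)^nu(v+\rho).
\end{equation}
At $u=0$ the first equality says that $\chi(\L^{-1})=(-1)^{n+1}s_0$. With Serre duality and \ref{van} this is the second assertion.

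We now use Hirzebruch's calculus of the $\chi_y$-genus. In $K(M)[[u]]$ put $\lambda=\sum(-u)^p[\Omega^p_M]$, $x=[\L^{-1}]$ and $y=(1-x)/(1-ux)$. The conormal sequences of $D$ and $\RR$ give $\chi_M=\chi(\lambda)$, $\chi_D=\chi(\lambda y)$ and $\chi_\RR=\chi(\lambda y^2)$. By (\ref{chiN}), $\chi(\N_k)$ is the coefficient of $u^{e-k}$ in $\chi\big(\lambda\sum_{i\geq1}(k+1+i)u^ix^i\big)$. Since
\[
\sum_{i\geq1}u^ix^i=\frac{u(1-y)}{1-u},\qquad\sum_{i\geq1}iu^ix^i=\frac{u(1-y)(1-uy)}{(1-u)^2},
\]
(\ref{lef}) shows that $(-1)^{n+1}\chi(\N_k)$ is the coefficient of $u^{e-k}$ in
\[
(k+1)\frac{uw-(-1)^nu\theta}{1-u}+\frac{us}{(1-u)^2}.
\]
By \ref{zero} the polynomial $\sum_ph^{j-p}(\A_0^p)u^p$ is equal to $\pi_{n+1}=m$ for $j=n+1$, and to $u^{n+2-i}\pi_i$ for $j=2n+3-i$, $0\leq i\leq n+1$. So $\sum_{i\geq0}(-1)^i\dim\HH^{n+1+i}(\cZ_k)$ is the coefficient of $u^{e-k}$ in
\[
(k+1)\frac{m-um+(-1)^nu\theta}{1-u}.
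\]
Adding, $\gamma_k$ is the coefficient of $u^{e-k}$ in
\[
\frac{us}{(1-u)^2}+(k+1)\frac{m+uv}{1-u},
\]
that is, $\gamma_k=\sum_{j\leq e-k}\big((e-k-j)s_j+(k+1)(m_j+v_{j-1})\big)$. Put $p=n+1-j$. By Hodge symmetry $s_j=s_p$ and $m_j+v_{j-1}=w_p$, and we obtain the third assertion.
\end{proof}

\end{document}
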